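# Finite Difference-Time Domain solution of the Dirac equation with Aharonov-Bohm flux lines: spurious acceleration and sharp convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Finite Difference-Time Domain (FDTD) solution of the Dirac equation is analysed in the vector potential of parallel solenoids. When the potential is coupled pointwise, wave packets accelerate in the field-free region. The law of this acceleration is derived, and it vanishes with the grid spacing $h$. Gauge-invariant link phases remove it, but do not ensure correct scattering from thin solenoids. A flux line inside a grid plaquette can produce the wrong boundary condition, and at half-integer flux it converts an incoming partial wave into a grid oscillation. It is proved that placing each line on a grid site, with its signed fractional flux $s$, gives the physical dynamics for every non-integer flux. The error is of order $h^{1-|s|}$, which no cellwise constant approximation can improve.

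## 1. Introduction

Simicevic [1,2] applied the FDTD method of Yee [3] to a Dirac electron passing between two solenoids. The computed wave packet changed its velocity where the magnetic field vanished, and the Aharonov-Bohm phase [4] was attributed to the resulting time lag. No such lag was found in a macroscopic experiment [5]. For the Schrödinger equation, Ballesteros and Weder [6] proved that a packet which avoids the magnet is, up to a small error, a free packet multiplied by a phase. This leaves two questions: what does the scheme of Ref. [1] compute, and which FDTD scheme does solve the Aharonov-Bohm problem?

Hammer, Pötz and Arnold [7] later gave a stable, gauge-invariant leapfrog scheme. Error bounds for FDTD methods [8] and continuum limits of lattice Dirac operators [9–11] are known for free particles and bounded potentials. These results do not cover a flux line. Its potential is not locally square integrable, the wave function is unbounded, and the evolution depends on a boundary condition at the line [12,13]. The relation between such conditions and lattice models has been discussed for superconducting vortices [14]. The closest mathematical work is that of Dubédat [15], who studied the static lattice Cauchy-Riemann operator with flux through a plaquette.

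This paper answers both questions. Theorem 1 gives the velocity produced by the scheme of Ref. [1]. The main result, Theorem 2, gives convergence with sharp rates for any finite number of flux lines, including wave packets that hit them. Theorem 3 identifies the remaining placements of a line, for which a stable and gauge-invariant scheme fails to converge. We know of no earlier convergence theorem for an FDTD Dirac scheme with flux lines. All results are analytical, and concern static vector potentials on an unbounded grid.

## 2. The Dirac equation and the updating equations

We set $\hbar=c=1$ and absorb the charge into $A$. The solenoids are parallel to the $x_3$-axis. Solutions independent of $x_3$ split into two-component spinors $\psi=(u,v)$, and it suffices to treat

$$
i\partial_t\psi=H\psi,\qquad H=Q+m\sigma_3,\qquad Q=\begin{pmatrix}0&K^\dagger\\K&0\end{pmatrix},\tag{1}
$$

where $K=\Pi_1+i\Pi_2$ and $\Pi=-i\nabla-A$. The third dimension is restored in Section 6.

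The grid is $h\mathbb Z^2$ and the time step is $\tau$. A *cell* is a square of side $h$ centred at a site. A *plaquette* is a square of side $h$ with sites as corners. Grid functions are regarded as constant on cells, and $\|\cdot\|$ is the $L^2$ norm. The leapfrog equations are

$$
\begin{aligned}
i\,\frac{u^{n+1/2}-u^{n-1/2}}{\tau}&=m\,\frac{u^{n+1/2}+u^{n-1/2}}2+K_h^\dagger v^n,\\
i\,\frac{v^{n+1}-v^{n}}{\tau}&=-m\,\frac{v^{n+1}+v^{n}}2+K_hu^{n+1/2}.
\end{aligned}\tag{2}
$$

We write $\Psi^n=(u^{n-1/2},v^n)$ and $\Psi^{n+1}=M\Psi^n$, and form $Q_h$ and $H_h$ from $K_h$ as in Eq. (1).

Ref. [1] uses the *pointwise coupling*, in which $\Pi_\mu f$ is replaced by

$$
\frac{f(x+he_\mu)-f(x-he_\mu)}{2ih}-A_\mu(x)f(x).\tag{3}
$$

With the plane identified with $\mathbb C$, the standard gauge-invariant *link coupling* is

$$
K_hf(x)=\frac1{2ih}\sum_{\delta=\pm1,\pm i}\delta\,
\exp\Big(-i\int_x^{x+h\delta}A\cdot dl\Big)f(x+h\delta).\tag{4}
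$$

In this case Eq. (2) splits into two checkerboard halves, each with $u$ on one colour and $v$ on the other. One half is the planar grid of Ref. [7].

Stability follows as in Ref. [7]. Take scalar products of the two equations with $u^{n+1/2}+u^{n-1/2}$ and $v^{n+1}+v^n$, and add the imaginary parts. This shows that $\|\Psi^n\|^2+\tau\,\mathrm{Im}\langle K_hu^{n-1/2},v^n\rangle$ is conserved. Hence

$$
\|M^n\|\le\sqrt3\qquad\text{if }\tau\|K_h\|\le1.\tag{5}
$$

For the link coupling it is enough that $\tau\le h/2$, which we assume throughout.

## 3. Origin of the velocity change: a wave packet between two solenoids

For constant $A$, inserting a plane wave $e^{ik\cdot x}$ reduces $M$ to a $2\times2$ matrix $\hat M$. Its eigenvalues are $e^{\mp i\tau\Omega}$, where $\Omega=\Omega(|P|)$ is given by

$$
\sin^2\frac{\tau\Omega}2=\frac{\tau^2(m^2+|P|^2)}{4+m^2\tau^2},\qquad
P_\mu=\begin{cases}h^{-1}\sin hk_\mu-A_\mu&\text{for Eq. (3)},\\ h^{-1}\sin h(k_\mu-A_\mu)&\text{for Eq. (4)}.\end{cases}\tag{6}
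$$

Let $A$ now be the bounded potential of two solenoids of finite radius at $(0,\pm a)$, with opposite fluxes. To describe packets that are narrow compared with the separation, we use the stretched potential $A(x/L)$ with $L$ large. We fix $m>0$, $h$ and $\tau$, with $\tau(2/h+\sup|A|)\le1$.

**Theorem 1.** *Let $(X(t),k(t))$, $0\le t\le T$, solve Hamilton's equations for $\Omega$ and avoid the solenoids. Then Eq. (2) has a solution that stays, for $n\tau\le LT$, within $O(L^{-1/2})$ of a Gaussian packet centred at $LX(n\tau/L)$. The packet has norm of order one and width of order $L^{1/2}$.*

*For the pointwise coupling, consider motion along the mid-line with $P_1>0$ and $|hk_1|<\pi/2$. Then $P_1$ is constant and*

$$
\dot X_1=\Omega'(P_1)\sqrt{1-h^2\,[P_1+A_1(X_1,0)]^2}.\tag{7}
$$

*For the link coupling, $\dot X$ is constant.*

*Proof.* We use the Gaussian beam construction [16] in the variables $y=x/L$ and $t=n\tau/L$. It provides a phase $\Theta$, quadratic in $y-X$, such that

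$$
\nabla\Theta(X)=k,\qquad \mathrm{Im}\,\Theta\asymp|y-X|^2,\qquad \partial_t\Theta+\Omega(y,\nabla\Theta)=O(|y-X|^3).
$$

Since $0<\tau\Omega<\pi$, the eigenvalue $e^{-i\tau\Omega}$ is simple. Near the trajectory it has an eigenvector $\mathbf e(y,k)$ that is smooth in $y$ and analytic in $k$. Take the trial function

$$
L^{-1/2}\,[\,b(t)\,\mathbf e(y,\nabla\Theta)+L^{-1}\mathbf b(t)\,]\,e^{iL\Theta},
$$

cut off to a fixed neighbourhood of $X$. By Taylor expansion, its residual in one step is $L^{-1/2}e^{iL\Theta}$ times

$$
O(|y-X|^3)+L^{-1}\big[(e^{i\tau\partial_t\Theta}-\hat M)\mathbf b+\tau e^{i\tau\partial_t\Theta}\dot b\,\mathbf e+b\,\mathbf f\big]+O(L^{-2}),
$$

where $\mathbf f$ is smooth and independent of $b$ and $\mathbf b$.

We make the bracket vanish at $y=X$. Its spectral projection on $\mathbf e$ gives a linear differential equation for $b$, which has a nowhere vanishing solution. The other projection determines $\mathbf b$. The residual then has norm $O(L^{-3/2})$, and Eq. (5) bounds the error after $O(L)$ steps by $O(L^{-1/2})$.

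By reflection symmetry, the set $X_2=k_2=0$ is invariant, and $P_2=0$ on it. Conservation of $\Omega$ therefore fixes $P_1$. For Eq. (3) we have $\dot X_1=\Omega'(P_1)\cos hk_1$ and $\sin hk_1=h(P_1+A_1)$, which gives Eq. (7). For Eq. (4), $\Omega$ depends only on $k-A$, and

$$
\frac{d}{dt}(k_\mu-A_\mu)=\sum_\nu\dot X_\nu(\partial_\mu A_\nu-\partial_\nu A_\mu)=0.\qquad\square
$$

For the potential printed in Ref. [1], $A_1(0,0)\approx-0.099$ MeV. With $P_1=0.53$ MeV, Eq. (7) gives a speed that rises towards the solenoids and falls behind them, as reported there. The relative rise is about $0.17(hP_1)^2$ for small $hP_1$. Ref. [1] does not state $h$, and Ref. [2] prints $A$ with the opposite sign, so we attempt no quantitative comparison.

The effect in Eq. (7) is numerical dispersion [17]. It depends on the gauge and disappears as $h\to0$. The conserved quantity $P_1$ is the grid version of the kinetic momentum $\Pi_1$.

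For the Dirac equation itself, the familiar argument applies (compare Ref. [6]). Let $\eta$ be a smooth cutoff supported in a region where $A=\nabla\lambda$, and let $\psi_f$ be a free solution. Duhamel's formula gives

$$
\big\|e^{-itH}e^{i\lambda}\eta\psi_f(0)-e^{i\lambda}\eta\psi_f(t)\big\|\le\int_0^t\big\||\nabla\eta|\,\psi_f(t')\big\|\,dt'.\tag{8}
$$

Apart from its tails, a packet passing between the solenoids has the free probability density and no time lag.

## 4. Wave packet dynamics in the potential of thin solenoids

A real change of the motion occurs when the packet reaches a solenoid. From now on we use the link coupling and consider solenoids too thin for the grid to resolve.

Let flux lines at $z_1,\dots,z_N$ have circulations $2\pi\alpha_j$ with $\alpha_j\notin\mathbb Z$, and let $(r_j,\theta_j)$ be polar coordinates about $z_j$. Choose $s_j\equiv\alpha_j\pmod 1$ with $0<|s_j|<1$. A single-valued gauge factor reduces the potential to $A=\sum s_j\nabla\theta_j$. Solutions are always compared in a common gauge.

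Near a given line we drop the index $j$ and suppress the smooth phase that gauges away the other lines. The symbol $\chi$ denotes a smooth radial cutoff, equal to 1 for $r\le r_0$ and supported in a slightly larger disc. These discs are disjoint. Put

$$
d=\min(1,r_1,\dots,r_N),\qquad W=\{f\in H^1(\mathbb R^2):f/d\in L^2\}.
$$

We use the following known result [12,13]. The operator $Q$ is self-adjoint on the domain spanned by $W\times W$ and one spinor for each line,

$$
\chi\,(r^{-s},0)\quad\text{if }s>0,\qquad\qquad\chi\,(0,r^{-|s|})\quad\text{if }s<0.\tag{9}
$$

The two possible values of $s_j$ give different dynamics. The *physical* value has the sign of $\alpha_j$, and arises when a penetrable solenoid shrinks to a line [18,19]. It need not be the least singular value $|s_j|<1/2$, which is often taken as the distinguished one [20].

Write $\psi(t)=e^{-itH}\psi_0$ and $\|\psi\|_l=\|(1+Q^2)^{l/2}\psi\|$. These norms are conserved, since $H^2=Q^2+m^2$. They are finite for every smooth packet compactly supported away from the lines.

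In Eq. (4), line $j$ is put at a point $\zeta_j$ with $|\zeta_j-z_j|\le h$. It contributes to a link integral $s_j$ times the signed angle that the link subtends at $\zeta_j$. This angle is zero for a link ending at $\zeta_j$. We consider two placements.

| Position of $\zeta_j$ | Allowed $s_j$ | Exponent $\gamma_j$ |
|---|---|---|
| site | $0<\lvert s_j\rvert<1$ | $1-\lvert s_j\rvert$ |
| plaquette centre | $0<\lvert s_j\rvert<1/2$ | $1-2\lvert s_j\rvert$ |

Inside a plaquette, moving the line or adding an integer to its flux is a gauge transformation on the grid. The second row therefore describes what happens when the true potential is simply inserted in Eq. (4), with the line in general position.

**Theorem 2.** *Let each line be placed as in the table, let $\gamma=\min\gamma_j$, and let $\Psi^0$ consist of the cell averages of $\psi_0$.*

*(a) For $\psi_0\in D(Q^3)$, small $h$ and all $n\ge0$,*

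$$
\|\Psi^n-\psi(n\tau)\|\le C(1+n\tau)\,h^\gamma\,\|\psi_0\|_3,\tag{10}
$$

*with $C$ independent of $h,\tau,n$ and $\psi_0$. For every $\psi_0\in L^2$ the error tends to zero uniformly on bounded time intervals.*

*(b) The exponent is exact. Let $\psi_0\in D(Q^3)$, and let $c(t)$ be the coefficient of the spinor (9) in $\psi(t)$ at a line with $\gamma_j=\gamma$. Unless $c$ vanishes identically on $[0,T]$,*

$$
\liminf_{h\to0}\;h^{-\gamma}\max_{n\tau\le T}\|\Psi^n-\psi(n\tau)\|>0.
$$

*If that line is placed on a site, this holds for arbitrary cellwise constant functions in place of $\Psi^n$.*

*(c) Let the $s_j$ have their physical values. Let $\psi_R(t)$ be the solution with the same initial data for solenoids of small radius $R$, with uniform interior fields and the full fluxes $\alpha_j$. With $\nu=\min_j\min(|s_j|,1-|s_j|)$,*

$$
\|\Psi^n-\psi_R(n\tau)\|\le C(1+n\tau)(h^\gamma+R^\nu)\|\psi_0\|_3.\tag{11}
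$$

Site placement thus reaches the physical dynamics for every non-integer flux. Plaquette placement converges to the wrong dynamics whenever the fractional part of $|\alpha_j|$ exceeds $1/2$. For example, the flux quoted in Ref. [1] corresponds to $|\alpha|\approx12.57$. Plaquette placement then approaches the wrong boundary condition like $h^{0.15}$, while site placement approaches the right one like $h^{0.43}$.

The table leaves out two cases. One is half-integer flux in a plaquette. The other occurs when a line on a site is given an unreduced flux $\beta$. Only $\beta$ modulo 4 matters there, because $e^{4i\theta}=1$ at the four neighbouring sites, so the missing range is $1<\beta<3$.

To describe these cases, define at the sites

$$
\epsilon=\frac{i(-1)^{x_2/h}-(-1)^{x_1/h}}{\sqrt2},\qquad
\epsilon'=\frac{i(-1)^{x_2/h}+(-1)^{x_1/h}}{\sqrt2},
$$

and put $G(u,v)=(\epsilon v,\epsilon'u)$. Eq. (4) gives

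$$
K_h\epsilon=\epsilon'K_h^\dagger,\qquad K_h^\dagger\epsilon'=\epsilon K_h,\qquad\epsilon\epsilon'=-1.\tag{12}
$$

Thus $G$ is unitary, commutes with $Q_h$, anticommutes with $\sigma_3$, and satisfies $G^2=-1$. It turns a smooth wave into a grid oscillation, known as a fermion doubler. For $w(x)=(U,V)$ on the real line, put

$$
\Lambda w=r^{-1/2}\big(U(r),\,e^{i\theta}V(r)\big),\qquad w^\flat(x)=\big(-V(-x),\,U(-x)\big).
$$

**Theorem 3.** *(a) Place a line with $s=1/2$ at a plaquette centre. Let $w$ be a smooth solution of $i\partial_tw=(-i\sigma_1\partial_x+m\sigma_3)w$, supported in $|x|<r_0$ for $0\le t\le T$ and in $x>0$ at $t=0$. For the initial data $\psi_0=\Lambda w|_{t=0}$ and $t=n\tau\le T$,*

$$
\|\Psi^n-\Lambda w-G\Lambda w^\flat\|=O(h^{1/2}).\tag{13}
$$

*All probability that reaches the line therefore leaves as a grid oscillation, and the scheme does not converge. The converted fraction can be arbitrarily close to one.*

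*(b) Place one line on a site with flux $\beta=s+k$, where $0<s<1$ and $k\equiv1$ or $2\pmod4$. Place the others as in the table. Let $\psi_+$ and $\psi_-$ be the solutions in which the upper and the lower component, respectively, may be singular at this line. Let $E$ keep $u$ on odd cells and $v$ on even cells, counted from that site. Then, on bounded time intervals,*

$$
\|\Psi^n-E\psi_+(n\tau)-(1-E)\psi_-(n\tau)\|\to0.
$$

*The scheme therefore converges only at times when $\psi_+=\psi_-$.*

## 5. Exact zero modes of a flux line on the grid

Sampling $r^{-s}$ leaves a residual of norm $O(h^{-s})$, so the usual consistency argument fails. We replace this function by an exact solution of the difference equation.

The construction uses Kenyon's integrals of discrete exponentials [21]. The decaying plaquette solution is due to Dubédat [15]. The additional point needed here is that a line on a site admits a solution without the slowly decaying alternating term.

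**Lemma.** *Let $h=1$. Place one line of flux $\sigma$, $0<|\sigma|<1$, at $\zeta=0$ or at $\zeta=(1+i)/2$, and write $x-\zeta=re^{i\theta}$. There is a grid function $g_\sigma$ with $K_hg_\sigma=0$ at every site and, up to a square-summable remainder,*

$$
g_\sigma=\begin{cases}r^{-\sigma}&\text{(site)},\\ r^{-\sigma}+C_\sigma\,\epsilon\,e^{i\theta}r^{\sigma-1}&\text{(plaquette)},\end{cases}
\qquad C_\sigma=2^{\sigma-1/2}\,\frac{\Gamma(1-\sigma)}{\Gamma(\sigma)}.\tag{14}
$$

*Proof.* Let $\omega=e^{i\pi/4}$ and write $x-\zeta=\sqrt2(p\omega+q\bar\omega)$, so that

$$
\sqrt2\,p=r\cos(\theta-\pi/4),\qquad\sqrt2\,q=r\cos(\theta+\pi/4).
$$

In the site case $p$ and $q$ are both integers or both half-integers. In the plaquette case there is one of each.

Set $\kappa=1/2$ if $p$ is a half-integer. If $p$ is an integer, set $\kappa=1$ in the site case and $\kappa=0$ in the plaquette case. Define $\kappa'$ from $q$ in the same way. Then

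$$
f_x(t)=\frac{(1-\omega t)^{p-\kappa}\,(1-\bar\omega t)^{q-\kappa'}}{(1+\omega t)^{p+\kappa}\,(1+\bar\omega t)^{q+\kappa'}}
$$

is rational. It decays like $t^{-\Delta}$, where $\Delta=2(\kappa+\kappa')$ is 2 or 4 for a site and 1 for a plaquette. Its poles satisfy $\mathrm{Re}[t(x-\zeta)]\le0$, with strict inequality in the plaquette case. For $0<\sigma<1$ define

$$
g_\sigma(x)=\frac{2^{\sigma/2}}{\Gamma(\sigma)}\int_0^\infty f_x(\rho e^{-i\theta})\,\rho^{\sigma-1}d\rho.\tag{15}
$$

At $x=\zeta=0$ we have $f_0=(1+t^4)^{-1}$, and we take for $\theta$ any multiple of $\pi/2$. All these choices give the value $2^{\sigma/2}\pi/[4\Gamma(\sigma)\sin(\pi\sigma/4)]$.

*The difference equation.* The four neighbours of $x$ have the same $\kappa$ and $\kappa'$. Put $Y=(1-\omega t)/(1+\omega t)$ and $Z=(1-\bar\omega t)/(1+\bar\omega t)$. Then

$$
\sum_\delta\delta f_{x+\delta}=f_{x-1}\,[\,YZ-1+i(Y-Z)\,]=0.\tag{16}
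$$

Let $x\ne\zeta$, and let a neighbour $x'\ne\zeta$ have polar angle $\theta'$. Then $|\theta'-\theta|\le\pi/2$, with equality possible only in the plaquette case. The ray in the integral for $g_\sigma(x')$ can therefore be rotated to $\arg t=-\theta$ without meeting a pole. The rotation produces the factor $e^{i\sigma(\theta'-\theta)}$, which cancels the link factor. If $x'=\zeta$, no rotation is needed and the link factor is 1. Eq. (16) now gives $K_hg_\sigma(x)=0$.

It remains to consider $x=\zeta=0$. At each of the four neighbours, the function $f$ in Eq. (15) equals $(1+\sqrt2\rho+\rho^2)^{-1}$. The equation thus reduces to $\sum\delta=0$.

*The asymptotic form.* For $r>0$,

$$
|f_x(\rho e^{-i\theta})|\le C(1+\rho^2)^{-\Delta/2}\exp\Big(-\frac{\sqrt2\,r\rho}{1+\rho^2}\Big).\tag{17}
$$

To see this, write $|1\pm\omega t|^2=(1+\rho^2)(1\pm y)$, where $y=2\rho\cos(\theta-\pi/4)/(1+\rho^2)$ has the sign of $p$. For $p\ge\kappa$, the inequality $(1-y)/(1+y)\le e^{-2y}$ bounds the factor containing $p$ by $e^{1-py}(1+\rho^2)^{-\kappa}$. The case $p\le-\kappa$ is symmetric, and in the only other case $p=y=0$. Multiplying by the corresponding bound for $q$ gives Eq. (17).

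For $\rho\le1/2$ we have $\log f_x=-\sqrt2r\rho+O(\rho^2+r\rho^3)$. Together with Eq. (17), this gives

$$
|f_x(\rho e^{-i\theta})-e^{-\sqrt2r\rho}|\le C(\rho^2+r\rho^3)\,e^{-r\rho/\sqrt2}\qquad(\rho\le1).\tag{18}
$$

Now rewrite Eq. (15) as

$$
g_\sigma=r^{-\sigma}+\frac{2^{\sigma/2}}{\Gamma(\sigma)}\int_0^\infty\big[f_x(\rho e^{-i\theta})-e^{-\sqrt2r\rho}\big]\rho^{\sigma-1}d\rho.
$$

This expression, the value at $\zeta$, and the link factors are analytic for $-1<\sigma<1$. They define $g_\sigma$ on that interval, and $K_hg_\sigma=0$ continues to hold.

By Eq. (18), the range $\rho\le1$ contributes $O(r^{-\sigma-2})$. By Eq. (17), the range $\rho\ge1$ contributes $O(r^{\sigma-\Delta})$. Both terms are square summable in the site case.

In the plaquette case, extracting the leading power from each factor gives

$$
f_x(\rho e^{-i\theta})=(-1)^{p+q-1/2}\,\omega^{2(\kappa'-\kappa)}\,e^{i\theta}\rho^{-1}\,\overline{f_x(\rho^{-1}e^{-i\theta})}.
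$$

The product of the first two factors equals $\epsilon$. After the substitution $\rho\to1/\rho$, Eq. (18) shows that the range $\rho\ge1$ contributes $C_\sigma\epsilon e^{i\theta}r^{\sigma-1}+O(r^{\sigma-3})$. $\square$

## 6. Validation of the scheme: convergence to the Dirac dynamics

This section proves parts (a) and (c) of Theorem 2. The map $(u,v)\mapsto(\bar v,\bar u)$ reverses the fluxes and the signs of $Q$ and $Q_h$. Local arguments are therefore given only for $s>0$. Put

$$
\mathcal N(f)=\|\nabla^2f\|+\|\nabla f/d\|+\|f/d^2\|.
$$

**Step 1: the spinor near a line.** Every $\psi\in D(Q^2)$ has the local form

$$
u=c\,r^{-s}+c_1r^{1-s}e^{i\theta}+\tilde u,\qquad v=c_2\,r^{s}+c_3r^{1-s}e^{i\theta}+\tilde v.\tag{19}
$$

The coefficients, and the norm $\mathcal N$ of the remainder, are bounded by $C\|\psi\|_2$.

To prove this, let $w=\sum w_k(r)e^{ik\theta}\in W$ be supported near the line, with $Kw/r\in L^2$. In the variable $\xi=\ln r$, the functions $y_k=w_k/r$ satisfy

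$$
y_k'+(1-k+s)y_k=b_k,\qquad2\pi\sum_k\|b_k\|^2_{L^2(d\xi)}=\|Kw/r\|^2.
$$

Fourier transformation in $\xi$ gives an $L^2$ solution of norm at most $\|b_k\|/|1-k+s|$. The function $y_k$ differs from it by a multiple of $r^{k-s-1}$. There are three cases.

- For $k\le0$ the multiple vanishes, because $w/r\in L^2$.
- For $k\ge2$ it vanishes, because $y_k=0$ for large $\xi$.
- For $k=1$ the same support condition bounds it by $C\|b_1\|$.

Hence $(w-c_1r^{1-s}e^{i\theta})/r^2$ is locally in $L^2$. The same argument for $K^\dagger$ leaves the exceptional term $r^s$.

Since $Q\psi\in D(Q)$, both $Ku$ and $K^\dagger v-c'r^{-s}$ are locally in $W$, for some $c'$. Choose $c_3$ to cancel $c'$, using $K^\dagger(r^{1-s}e^{i\theta})=-2i(1-s)r^{-s}$. Applying the preceding argument to $\chi(u-cr^{-s})$ and $\chi(v-c_3r^{1-s}e^{i\theta})$ bounds $\tilde u/r^2$ and $\tilde v/r^2$ in $L^2$.

The explicit terms in Eq. (19) are annihilated by $Q^2=\Pi^2$. Interior elliptic estimates on dyadic annuli therefore bound the derivative terms in $\mathcal N$. Away from the lines, the ordinary $H^2$ estimate applies.

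**Step 2: transfer to the grid.** Write $\psi=\sum_j\chi\,(c\,r^{-s},c_2r^s)+\varphi$. Let $\varphi^h$ be $\varphi$ times a smooth cutoff that vanishes for $d\le4h$ and equals 1 for $d\ge8h$. With $s_*=\max|s_j|$, Eq. (19) gives

$$
\|\varphi-\varphi^h\|+\|Q(\varphi-\varphi^h)\|+h\,\mathcal N(\varphi^h)\le Ch^{1-s_*}\|\psi\|_2.\tag{20}
$$

Let $\mathcal S$ denote sampling at the sites. On the stencils that meet the support of $\varphi^h$, we have $|A|\le C/d$ and $|\nabla A|\le C/d^2$. The link factors there are $1-ihA\cdot\delta+O(h^2/d^2)$, where the remainder also covers the displacement from $z_j$ to $\zeta_j$. Point values are controlled by the $H^2$ norm in two dimensions, and centred differences are exact on linear functions. The Bramble-Hilbert lemma, applied on each stencil and summed, gives

$$
\|\mathcal S\varphi^h-\varphi^h\|+\|Q_h\mathcal S\varphi^h-Q\varphi^h\|\le Ch\,\mathcal N(\varphi^h).\tag{21}
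$$

Centre the functions of the Lemma at $\zeta_j$, rescale them to the grid, and define

$$
J_h\psi=\mathcal S\varphi^h+\sum_j\chi\,\big(c\,h^{-s}g_s,\;c_2\,h^{s}\,\overline{g_{-s}}\big).
$$

We have $K_hg_s=0$ and $K_h^\dagger\overline{g_{-s}}=0$.

On the support of $\chi$, the function $h^{-s}g_s$ differs from $r^{-s}$ by $O(h^{\gamma_j})$ in norm. Indeed, sampling, displacement and the square-summable remainder each cost $O(h^{1-s})$. The alternating term of Eq. (14), when present, costs $O(h^{1-2s})$. Likewise $h^s\overline{g_{-s}}$ differs from $r^s$ by $O(h)$, since its alternating term is square summable.

Finally, $K_h(\chi g_s)=[K_h,\chi]g_s$. The commutator is uniformly bounded and supported in a fixed annulus. Applied to the samples of $r^{-s}$, it gives $K(\chi r^{-s})+O(h)$. The lower component is treated in the same way. Together with Eqs. (20) and (21), this proves

$$
\|J_h\psi-\psi\|+\|Q_hJ_h\psi-Q\psi\|\le Ch^\gamma\|\psi\|_2.\tag{22}
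$$

**Step 3: time stepping.** Apply Eq. (22) to $\psi$, $H\psi$ and $Q\psi$, and use $\|Q_h\|\le2/h$. This gives

$$
\|H_hJ_h\psi-J_hH\psi\|\le Ch^\gamma\|\psi\|_3,\qquad\|Q_h^2J_h\psi\|\le Ch^{\gamma-1}\|\psi\|_3.
$$

Solving Eq. (2) for the new values shows that

$$
\|(M-1+i\tau H_h)f\|\le C\tau^2\big(\|f\|+\|Q_h^2f\|\big).
$$

Also $i\partial_tJ_h\psi=J_hH\psi$. By Eq. (22), the right side varies by at most $C(h^\gamma+\tau)\|\psi_0\|_3$ during one step. Since $\tau\le h/2$, it follows that

$$
\|J_h\psi(t+\tau)-MJ_h\psi(t)\|\le C\tau h^\gamma\|\psi_0\|_3.
$$

Cell averaging is an orthogonal projection, so $\|\Psi^0-J_h\psi_0\|\le\|\psi_0-J_h\psi_0\|$. Summing the errors with Eq. (5) proves Eq. (10). Convergence for all $L^2$ data follows from Eq. (5) and the density of $D(Q^3)$.

**Step 4: finite radius.** For $\alpha>0$ and the physical $s$, the integer $k=\alpha-s$ is non-negative. The operator $K$ of the finite solenoid annihilates $r^ke^{ik\theta}e^{-\phi}$, where

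$$
\phi=\alpha\ln r\quad(r\ge R),\qquad\phi=\alpha\ln R+\frac{\alpha(r^2-R^2)}{2R^2}\quad(r\le R).
$$

This function is locally in $H^1$. It equals $e^{ik\theta}r^{-s}$ outside the solenoid and is $O(R^{-s})$ inside.

Use it in place of $h^{-s}g_s$, restoring the integer gauge factors. Cut off all the other terms at radius of order $R$, and omit the sampling. Cutting off $r^s$ costs $O(R^s)$ in the graph norm, and the other errors are $O(R^{1-s})$. Thus Eq. (22) holds for the finite-radius operator with $R^\nu$ in place of $h^\gamma$. Duhamel's formula gives

$$
\|\psi_R(t)-\psi(t)\|\le C(1+t)R^\nu\|\psi_0\|_3,
$$

and Eq. (11) follows. $\square$

**Three dimensions.** Eqs. (10) and (11) also hold for the four-component scheme. In that scheme both $K_h$ and $K_h^\dagger$ in Eq. (2) are replaced by $\vec\sigma\cdot\vec\Pi_h$, and we take $\tau\le h/3$. Along the axis we use band-limited projection and interpolation.

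Take the Fourier transform in $x_3$ and replace $Q^2$ by $Q^2+k_3^2$ in the norms. Let $J_h$ act on the pairs $(\Psi_1,\Psi_4)$ and $(\Psi_3,\Psi_2)$. The axial term preserves the domain and anticommutes with the transverse and mass terms. For $|k_3|\le\pi/h$, it adds to the consistency error at most

$$
|k_3|\,\|J_h\psi-\psi\|+|k_3-h^{-1}\sin hk_3|\,\|\psi\|\le Ch^\gamma\|\psi\|_3.
$$

Steps 3 and 4 therefore hold uniformly in $k_3$. The modes with $|k_3|>\pi/h$ have norm at most $Ch^3\|\psi_0\|_3$, and Plancherel's theorem gives the result.

## 7. The conversion of the wave packet into grid oscillations

*Proof of Theorem 2(b).* First let the line be placed on a site. By scaling, on a cell containing $z_j$ the distance of $r^{-s}$ from the constants is at least a fixed multiple of $h^{1-s}$. The function $u-cr^{-s}$ is locally in $W$, so its norm on that cell is $O(h)$. Since $c(t)$ is continuous, the lower bound follows.

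Now let the line be in a plaquette, so that $\gamma=1-2s$. Put

$$
F_1=\chi r^{-s},\qquad F_2=\chi e^{i\theta}r^{s-1},\qquad F_h=\epsilon'\chi h^{-s}g_s.
$$

By Eqs. (12) and (14) and the commutator argument of Step 2,

$$
F_h=\epsilon'F_1-C_sh^\gamma F_2+O(h^{1-s}),\qquad K_h^\dagger F_h=\epsilon KF_1-C_sh^\gamma K^\dagger F_2+O(h^{1-s}).
$$

Translation by $h(1+i)$ reverses the signs of $\epsilon$ and $\epsilon'$. It changes the products $\overline{F_1}\,v$ and $\overline{KF_1}\,u$ by $O(h^{1-s})$ in $L^1$. Hence $\langle\epsilon'F_1,v\rangle$ and $\langle\epsilon KF_1,u\rangle$ are $O(h^{1-s})$, which is $o(h^\gamma)$.

Suppose that the error is $o(h^\gamma)$ on $[0,T]$ along a sequence $h\to0$. Pair the second equation in (2) with $F_h$, multiply by $\tau$, and sum over the steps. Dividing by $-C_sh^\gamma$ and taking the limit gives

$$
i\langle F_2,v(t)-v(0)\rangle=\int_0^t\big[\langle K^\dagger F_2,u\rangle-m\langle F_2,v\rangle\big]dt'.
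$$

Eq. (1) gives the same identity with $\langle F_2,Ku\rangle$ in place of $\langle K^\dagger F_2,u\rangle$. These two products agree on $W$, so only the part $cF_1$ of $u$ contributes to their difference:

$$
\langle F_2,Ku\rangle-\langle K^\dagger F_2,u\rangle=-4\pi i\,c(t)\int_0^\infty\chi\chi'\,dr=2\pi i\,c(t).
$$

Therefore $c$ vanishes on $[0,T]$. $\square$

*Proof of Theorem 3(a).* Put $\mathcal Q=-i\sigma_1\partial_x$ and $I_hw=\Lambda w+G\Lambda w^\flat$. Direct calculation gives $Q\Lambda=\Lambda\mathcal Q$ away from the line, $\mathcal Q(w^\flat)=(\mathcal Qw)^\flat$, and $\sigma_3I_h=I_h\sigma_3$. Since $G^2=-1$,

$$
I_hw=\big[U(0)-V(0)G\big]\,\chi\,\big[\Lambda(1,0)+G\Lambda(0,1)\big]+\varphi_1+G\varphi_2.
$$

Here $U(0)$ and $V(0)$ are the values at $x=0$. The derivatives of $\varphi_1$ and $\varphi_2$ of order $l\le2$ are $O(r^{1/2-l})$.

Because $C_{1/2}=1$, the second bracket equals the exact zero mode $(h^{-1/2}g_{1/2},0)$ up to $O(h^{1/2})$. Define $J_hw$ by making this replacement, and by cutting off and sampling $\varphi_1$ and $\varphi_2$. As $G$ commutes with $Q_h$, Step 2 gives

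$$
\|J_hw-I_hw\|+\|Q_hJ_hw-I_h\mathcal Qw\|\le Ch^{1/2}\|w\|_{C^2}.
$$

Step 3, with this estimate in place of Eq. (22), proves Eq. (13).

The term $G\Lambda w^\flat$ tends weakly to zero, but its squared norm is $2\pi\int_{x<0}|w|^2dx$. This excludes convergence in norm once $w$ has entered $x<0$.

Finally, take the initial value $e^{ikx}\phi(x)(1,-1)$, with $\phi$ supported in $(0,r_0/3)$, and $T=r_0/2$. As $k\to\infty$, the evolution of these data approaches the massless one, which is translation to the left at unit speed. The fraction in $x<0$ at time $T$ tends to one. $\square$

*Proof of Theorem 3(b).* Remove the gauge factor $e^{ik\theta}$ at all sites except $\zeta$. The link factors become those of flux $s$, except for an extra factor $\delta^k$ on the link from $\zeta$ to $\zeta+h\delta$.

For the restriction of $g_s$ to odd sites, these links enter only the equation at $\zeta$. That equation is proportional to $\sum\delta^{1+k}$, which vanishes for $k\equiv1,2$. The restriction is therefore still a zero mode.

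Repeat Step 2, leaving the term $c_2r^s$ inside $\varphi$ at a cost $O(h^s)$. Eq. (22) then holds with $E$ applied inside both norms, and with a positive exponent. Since $E$ commutes with $Q_h$ and $M$, Step 3 gives $E(\Psi^n-\psi_+)\to0$.

The conjugation of Section 6 replaces $(s,k,E)$ by $(1-s,-k-1,1-E)$, and $-k-1$ is again 1 or 2 modulo 4. It yields the corresponding form of Eq. (22) on the other half of the grid. Hence $(1-E)(\Psi^n-\psi_-)\to0$. Since $E\to1/2$ weakly, a limit of $\Psi^n$ in norm would have to equal both $\psi_+$ and $\psi_-$. $\square$

## 8. Conclusion

The pointwise FDTD scheme accelerates a wave packet in a field-free region according to Eq. (7). This acceleration vanishes with the grid spacing, while the Aharonov-Bohm phase does not, so it gives no support to a time-lag explanation of that phase.

Link phases remove the acceleration, but stability and gauge invariance do not guarantee correct scattering from a thin solenoid. A line inside a plaquette selects the least singular boundary condition regardless of the sign of the field. At half-integer flux it selects no Dirac evolution at all.

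The remedy adds no work per time step. Each line is moved to the nearest site, and the integer part of its flux is discarded while its sign is kept. The scheme then converges to the thin-solenoid Dirac dynamics for every initial state. For regular data the error is $O(h^{1-\max|s_j|})$, the best order possible for a cellwise constant wave function.
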